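# Sublinear time and optimal space for loop-free self-stabilizing minimum spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blin, Potop-Butucaru, Rovedakis and Tixeuil gave a loop-free self-stabilizing minimum spanning tree (MST) algorithm using $O(\log n)$ bits per node and $O(mn)$ rounds. Korman, Kutten and Masuzawa reduced the time to $O(n)$, without a loop-free guarantee. We give a deterministic, asynchronous, loop-free algorithm using $O(\log n)$ bits and $O(\min\{n,(D+\sqrt n)\log^9 n\})$ rounds, which is optimal in time up to a polylogarithmic factor. We also show that the deterministic space complexity of the problem is $\Theta(\log\Delta+\log\log n)$ bits per node. In synchronous networks with a rough upper bound on $n$, one algorithm attains both this space bound and near-optimal time.

## 1. Introduction

### 1.1 Model

We use the state model of [1]. The network is a connected simple graph with $n\ge2$ nodes, $m$ edges, diameter $D$ and maximum degree $\Delta$. Nodes are anonymous except for a root $r$. Weights lie in $\{1,\dots,n^c\}$ for a fixed integer $c\ge1$. They need not be distinct and may change over time. Logarithms are in base 2.

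A node has read-only access to the weights and port numbers of its incident edges. A pointer is a port number. A node sees the port numbers at both ends of an incident edge, so, as in [1], it can tell which neighbors point to it.

All mutable memory of a node is in its *register*, which includes an output pointer $\mathrm{par}(v)$. An activated node atomically reads its own and its neighbors' registers and rewrites its own.

The *asynchronous* scheduler activates an arbitrary set of nodes at each instant, and activates every node infinitely often. An activation may change nothing. A *round* is a minimal period in which every node is activated. The *synchronous* scheduler always activates all nodes.

An algorithm is a **loop-free self-stabilizing MST algorithm with time $T$** if the following hold from every initial configuration.

* **Safety.** After $T$ rounds, the output pointers form a spanning tree directed to $r$ in every configuration, however the weights change.
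* **Minimality.** If the weights do not change, then after $T$ rounds the output is constant and is an MST.

The configurations reachable after $T$ rounds thus form the closed set of loop-free configurations required in [1].

When no bound on $n$ is given, counters are formally unbounded, as in [1], and space is measured after stabilization. Our proofs also apply when counters saturate at any fixed capacity exceeding the values they take after stabilization. So recovery needs no extra space.

### 1.2 Previous results

| Algorithm | Bits per node | Rounds | Loop-free guarantee |
|---|---|---|---|
| Blin, Potop-Butucaru, Rovedakis, Tixeuil [1] | $O(\log n)$ | $O(mn)$ | yes |
| Blin, Dolev, Potop-Butucaru, Rovedakis [2] | $O(\log^2 n)$ | $O(n^2)$ | no |
| Korman, Kutten, Masuzawa [3] | $O(\log n)$ | $O(n)$ | no |

The transformer of [4] adds loop-freedom to a given algorithm but does not speed it up. In 2026, Elkin and Goldenfeld [5] gave a non-stabilizing, message-efficient MST algorithm with $O(\log^2 n)$ bits and $\tilde O(D+\sqrt n)$ rounds. They note that the known small-memory self-stabilizing algorithms all take $\Omega(n)$ time.

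The known $\Omega(\log n)$ space lower bound for spanning trees [6] applies only to silent algorithms, whose registers eventually stop changing. For general algorithms, [1] asks whether the constant lower bound for MST can be raised. An $\Omega(\log\log n)$ bound is known for leader election [7], but it rests on symmetry, which a root removes. Indeed, a rooted breadth-first search (BFS) tree needs only $O(\log\Delta)$ bits [9].

Itkis and Levin [8] give a self-stabilizing simulation of linear-space computations by finite automata with pointers. Their input is supplied bit by bit by rotating registers that are not charged to memory. Their simulation gives no sublinear time bound or loop-free guarantee for MST.

### 1.3 New results

Put $R=(D+\sqrt n)\log^9 n$.

**Theorem 1.** There are deterministic loop-free self-stabilizing MST algorithms with the following bounds.

| | Scheduler | Bits per node | Rounds |
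|---|---|---|---|
| (a) | asynchronous | $O(\log n)$ | $O(\min\{n,R\})$ |
| (b) | asynchronous | $O(\log\Delta+\log D+\log\log n)$ | $O(R)$ |
| (c) | asynchronous | $O(\log\Delta+\log\log n)$ | $O(Dn^2)$ |
| (d) | synchronous | $O(\log\Delta+\log\log n)$ | $O(R)$ |

Algorithms (a)–(c) know no bound on $n$ or $D$. Algorithm (d) is given an integer $\Lambda\ge\log n$ with $\Lambda=O(\log^9 n)$. Once stabilized, all four reach a new MST within $O(R)$ rounds of the last weight change.

**Theorem 2.** Let $n\ge4$ and $2\le\Delta<n$. Every deterministic self-stabilizing MST algorithm needs $\Omega(\log\Delta+\log\log n)$ bits per node on some $n$-node network of maximum degree at most $\Delta$. This holds even under the synchronous scheduler with $n$ known.

Part (a) is never asymptotically worse than [3], adds loop-freedom, and takes $o(n)$ rounds whenever $D=o(n/\log^9 n)$. By [11], the bound $R$ is worst-case optimal up to a polylogarithmic factor for registers of polylogarithmic size (see Section 9). Part (c) and Theorem 2 settle the space question of [1] for deterministic algorithms.

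We do not obtain the two bounds of (d) together under the asynchronous scheduler, except when $D\le(\Delta\log n)^{O(1)}$, where (b) gives them. We have not optimized the exponent 9.

The main step is the following reduction.

**Theorem 3.** Suppose the nodes hold fixed parent pointers of a spanning tree $B$ of height $h$ rooted at $r$. Then there is a deterministic asynchronous loop-free self-stabilizing MST algorithm with $O(\log\Delta+\log\log n)$ bits per node and time $O((h+\sqrt n)\log^9 n)$. It knows no bound on $n$ or $h$.

Sections 2–6 prove Theorem 3. We simulate a synchronous machine, recompute the MST on it repeatedly, and install each new tree by passing through $B$.

We use several known ideas: Borůvka's algorithm, pointer jumping, decomposition into $O(\sqrt n)$ pieces [12], ruling sets [13], tree waves [14], synchronizers [15], heavy-path labels [17], and clocks modulo 3 [8]. Spreading a long number over many nodes appears in [3, 8, 16].

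## 2. A synchronous machine

Fix $B$ and note that $D\le2h$. Put
$$L=\lfloor\log n\rfloor+1,\qquad H=\lfloor\log h\rfloor+1.$$
A register of $O(\log\Delta+\log\log n)$ bits can hold a constant number of ports and of integers of size $L^{O(1)}$. All variables in Sections 2–6 are of these kinds. The algorithm has several layers, and an activation executes all of them.

### 2.1 Waves

Each node is *idle*, *open* or *done*. Parents and children refer to $B$. A non-root node follows three rules.

* If it is idle, its parent is open and all its children are idle, it opens. It copies its parent's instruction and performs that instruction's downward action.
* If it and its parent are open and all its children are done, it performs the upward action and becomes done.
* If its parent is idle, it becomes idle.

An idle root whose children are idle opens and *starts* a wave. An open root whose children are done *completes* the wave and becomes idle.

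**Lemma 4.** The root completes a wave every $O(h)$ rounds. In each wave that the root starts, every node performs the downward action after its parent and the upward action after its children. After the first such wave, no other wave actions occur.

*Proof.* Suppose $v$ and all its ancestors are open. They stay open until all children of $v$ are done. During that time a done child stays done. An idle child opens within two rounds, the first of which makes its own children idle. By induction on the height $j$ of $v$, all children of $v$ are done within $3j$ rounds. An idle root opens within two rounds. This proves the time bound.

When a node opens in a wave started by the root, all its children are idle. They can become done only by opening after it, which gives the stated order. When the wave completes, no node is open, so every later opening belongs to a later wave. ∎

### 2.2 Simulation

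The *machine* works in synchronous *steps*. In each step, the root first computes a short *public word* from its own and its neighbors' states. Every node then computes its new state from this word and from the previous states of itself and its neighbors.

**Lemma 5.** A machine with $s$-bit states and public words can be simulated with $O(s+\log\Delta+\log\log n)$ bits per node. After $O(h\log n)$ rounds, whatever the weights do, every node permanently knows $L$ and $H$, and the network executes the machine from some arbitrary machine configuration. From then on:

1. any $t$ consecutive steps take $O(t+D)$ rounds;
2. a node executes step $i+1$ only after its neighbors have executed step $i$, and step $i+D+1$ only after all nodes have executed step $i$.

*Proof.* **Clocks.** Each node has a clock $\tau(v)\in\mathbb Z_3$. For adjacent $u,v$, let $\delta(u,v)\in\{-1,0,1\}$ be congruent to $\tau(v)-\tau(u)$. Say that $v$ is *ahead* of $u$ if $\delta(u,v)=1$. A node *ticks*, adding 1 to its clock, when all of the following hold:

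* it is not frozen (defined below);
* it is ahead of no neighbor;
* it is the root, or some neighbor is ahead of it.

For the analysis, let $\varphi(r)$ count the root's ticks, and put $\varphi(v)=\varphi(u)+\delta(u,v)$ when $u$ is the parent of $v$. The *defect* of an edge $uv$ is $\varphi(v)-\varphi(u)-\delta(u,v)$. It is zero on tree edges. On other edges it is a sum of values of $\delta$ around a simple cycle, so its absolute value is at most $n<2^L$.

A node that is ahead of a neighbor cannot tick, so ticks never make $\delta$ wrap around. Hence ticks, including simultaneous ones, increase $\varphi$ by one exactly at the ticking nodes and preserve all defects.

**Control.** The root repeats the following *pass*, using waves.

1. Give every node one pebble, and mark every non-root node.
2. For $i=1,2,\dots$, perform the following three operations, stopping after an iteration that leaves no pebble.
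   * *Halve the pebbles.* Going upward, each node adds its children's remainders to its pebble count and divides by 2. It keeps the quotient and passes up the remainder. The root discards its remainder.
   * *Thin the marks.* Report whether any mark exists. Then pass down the parity of the number of marks on each root path, and keep every second mark on the path.
   * *Test the $i$-th prime $p$.* One wave sets $y(r)=0$ and $y(v)=y(u)+\delta(u,v)\bmod p$, where $u$ is the parent of $v$. Once $y(v)$ is set, every tick of $v$ increments it modulo $p$, including a tick in the same activation. A second wave reports failure if $y(v)-y(u)\not\equiv\delta(u,v)\pmod p$ on some edge.
3. Broadcast the number of iterations as $L$. Broadcast the last iteration that found a mark as $H$.
4. If a test failed, send a FREEZE wave, and then a ZERO wave that sets all clocks to 0.

A node is *frozen* while the last instruction it received is FREEZE or ZERO.

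Pebble counts have range $0,\dots,\deg(v)$, which halving preserves. A halving replaces the total $N$ by $\lfloor N/2\rfloor$. So even a corrupted pass ends within $O(\log n)$ waves.

Consider the first pass executed from its beginning. It has exactly $L$ iterations. After $i$ thinnings, the path to a node of depth $d$ has $\lfloor d/2^i\rfloor$ marks, so $H$ is also computed correctly.

Once all values $y(v)$ are set, $y-\varphi$ is the same at all nodes modulo $p$. Thus a test succeeds exactly when $p$ divides every defect. The product of the first $L$ primes is at least $2^L$, so all tests succeed exactly when all defects are zero. If some test fails, the last two waves make all defects zero.

Later passes therefore never freeze a node, and they rewrite $L$ and $H$ with the same values. The primes used are $O(L^2)$. This state is reached in $O(h\log n)$ rounds.

**Execution.** Now $\varphi(v)-\varphi(u)=\delta(u,v)$ on every edge. Each node stores its current and previous machine states and its latest public word. When it ticks to $\varphi(v)=i$, it executes step $i$. It reads the previous state of each neighbor that is ahead, and the current state of the others. The root computes the public word. Any other node copies it from a neighbor that is ahead.

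Let $i_-$ and $i_+$ be the minimum and maximum of $\varphi$ at the start of this regime, so $i_+-i_-\le D$. The root is the first node to reach any $i>i_+$. Hence all nodes use the same public word in step $i$, and all such steps are simulated correctly. Property 2 follows from the tick rule and from $|\varphi(u)-\varphi(v)|\le\mathrm{dist}(u,v)$.

For property 1, we claim that a node $v$ at distance $d$ from $r$ reaches $i\ge i_-$ within $2(i-i_-)+d$ rounds. This is trivial for $i=i_-$. Otherwise, by induction on this bound, one round earlier $v$ and all its neighbors have reached $i-1$. If $v\ne r$, a neighbor at distance $d-1$ has also reached $i$ by then. So $v$ reaches $i$ within one more round. ∎

Through Section 5 we work on the machine.

## 3. Tapes, schedule and identifiers

**Lemma 6 (tapes).** In a synchronous network, let $Y$ be a fixed tree given by parent pointers, and let its nodes know an integer $M\ge1$. Store one bit at each of the first $\min(M,|Y|)$ nodes in preorder, ordering children by port.

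Using $O(\log\Delta+\log M+1)$ bits per node and at most $3M$ steps, the root of $Y$ can read or write a given cell. It can also increment the tape as a binary counter and learn the number of carries. If operations are started more than $3M$ steps apart, then from any initial state all operations started after the first $3M+1$ steps are correct.

*Proof.* A token follows the depth-first traversal and counts first visits. It performs the operation and returns along parent pointers. This takes fewer than $3M$ moves. The token carries the operation, its count, its age and the port of its next move.

Tokens are never duplicated, a node receiving several keeps only one, and a token is discarded at age $3M$. Hence the tokens of the initial state disappear in time. ∎

### The schedule

Set
$$b=2L^2,\qquad M=3b+2,\qquad \kappa=\max\{H,\lceil L/2\rceil\},\qquad k=64\cdot2^\kappa .$$
Since $64\cdot2^{L/2}\ge12L^2+4$ for all $L\ge1$, we have
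$$k\ge\max\{2h+2,\ \sqrt n,\ 2M\},\qquad k=O(h+\sqrt n). \tag{1}$$

We use three units of time.

* A *beat* is $\Theta(b)$ steps. This is enough for a constant number of operations on tapes of length $M$ and of exchanges between neighbors.
* An *epoch* is $k$ beats. This is enough for a pass up or down $B$.
* A *run* is a fixed number $O(L^7)$ of epochs.

The root stores the step number within the beat and the epoch number within the run. It counts beats modulo $k$ using six bits of its own and a $\kappa$-bit tape on $B$. That tape exists because $\kappa\le L\le n$. Out-of-range counters are reset. The public word contains the step number, the epoch number, a flag marking the first beat of an epoch, and one data symbol.

The schedule depends on no other variables. By Lemma 6, from any state a new run begins within $O(kL^9)$ steps, and every run takes $O(kL^9)$ steps.

The first epoch of a run resets all machine variables except the schedule and $\mathrm{par}$. Every procedure below is padded to a number of epochs that depends only on $L$. The epoch number therefore serves as a common program counter.

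### Identifiers

Nodes cannot store unique identifiers, but they can recompute them one bit at a time.

**Lemma 7.** There are distinct $b$-bit strings $\mathrm{id}(v)$, depending only on $B$ and the ports, such that for any given $i$, all nodes can fetch bit $i$ of their own strings in $O(L)$ epochs.

*Proof.* We use Strahler ranks. A leaf of $B$ has rank 1. Any other node has the largest rank of its children, plus one if at least two children attain it. One upward pass computes all ranks.

A node of rank $s$ has at least $2^{s-1}$ nodes in its subtree, so ranks are at most $L$. Ranks do not increase downward, and a node has at most one child of its own rank.

For $1\le s\le L$, let $a_s(v)$ be the number of rank-$s$ nodes on the path from $r$ to $v$. Let $p_s(v)$ be the port leading to the first such node from its parent. Put $p_s(v)=0$ if that node is $r$ or does not exist. Let $\mathrm{id}(v)$ list these $2L$ numbers, with $L$ bits each.

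The list determines the path. The port $p_s$ says how to enter its rank-$s$ segment, the continuation within that rank is forced, and $a_s$ says where to stop. So the strings are distinct.

One downward pass delivers $p_s(v)$. To obtain bit $j$ of $a_s(v)$, mark the rank-$s$ nodes and thin the marks $j$ times as in Lemma 5. Then pass down the parity of the remaining marks. ∎

## 4. Sweeping a forest of arbitrary depth

Let $F$ be a rooted spanning forest of the network, given by parent pointers, and let each node hold a bit $x(v)$. We need two operations.

* **Up** gives each node the OR of $x$ over its subtree in $F$.
* **Down** gives each node the bit of its root in $F$.

The depth of $F$ may be far larger than $k$, so we use $B$ as a shortcut.

**Lemma 8 (announcements).** Suppose at most $2k$ nodes each hold a message of $2b+2$ bits and can read any bit of it with $O(1)$ tape operations. In $O(b)$ epochs, all messages can be shown in the public word, one after another and at most one bit per beat.

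*Proof.* Each node has a buffer, initially empty, which can hold a bit or the symbol END. A node *fills* its buffer in a beat if, at the start of the beat, its buffer is empty and the buffers of all its $B$-children are nonempty. It uses the first applicable option:

1. the next bit of its own message;
2. the bit of its first child, in port order, whose buffer is not END; that child's buffer becomes empty;
3. END, which is never removed.

A bit in the root's buffer is published and removed in the next beat. By induction, each node outputs its own message followed by its children's streams in order. So messages are not interleaved.

Number the beats from 0. We claim that a node $v$ of height $j$ that is empty at the start of a beat $t\ge j$ fills in that beat. This is clear for leaves.

Otherwise, suppose a child $u$ is also empty at the start of beat $t$. Had $u$ been empty at the start of beat $t-1$, it would have filled in that beat, by induction. So $v$ took its bit in beat $t-1$. But then $v$ is nonempty at the start of beat $t$, a contradiction.

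After beat $h$, the root therefore publishes a bit every two beats until the stream ends. The total is $O(h+kb)$ beats. ∎

**Lemma 9.** Up and Down each take $O(b^2)$ epochs.

*Proof.* **Step 1: centers.** Initially every node is a center. For each of the $b$ identifier positions, fetch that bit. Centers with bit 0 then flood a signal for $k$ hops along the undirected edges of $F$, which takes one epoch. Centers with bit 1 that receive the signal stop being centers.

Two surviving centers differ in some position, so their distance in $F$ exceeds $k$. Each stage increases a node's distance to its nearest center by at most $k$. Thus every node ends within distance $bk$ of a center.

**Step 2: pieces.** Flood from all centers along $F$ for $b$ epochs. Each other node records the edge on which it is first reached, breaking ties by port. The recorded edges divide $F$ into subtrees of diameter at most $2bk$, which we call *pieces*.

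A further flood tells each piece whether it touches an unrecorded edge of $F$. If it does not, it is a whole tree of $F$. If it does, we call its highest node in $F$ a *portal*.

A piece contains all nodes within distance $k/2$ of its center in $F$. If it has a portal, its tree contains another center at distance more than $k$. The piece then has at least $k/2$ nodes.

By (1), there are at most $2n/k\le2k$ portals. Also by (1), each portal can use its own piece as an $M$-bit tape. These tapes are disjoint.

**Step 3: the portal forest.** For a portal $p$, let $a_0(p)$ be the portal of the piece containing the $F$-parent of $p$. Put $a_0(p)=\bot$ if $p$ is a root of $F$.

For each identifier position, every portal fetches its bit, writes it on its tape and floods it through its piece. Every portal with an $F$-parent then reads the bit held by that parent and writes it on its tape too. After $O(b^2)$ epochs, each portal has stored its own identifier and that of $a_0(p)$.

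**Step 4: pointer jumping.** Each portal has a bit $z_0(p)$. For Up, it is the OR of $x$ over the piece, computed in $O(b)$ epochs. For Down, it is $x(p)$ if $p$ is a root of $F$, and 0 otherwise.

In iteration $i=0,\dots,L-1$, each portal uses Lemma 8 to announce its identifier, the identifier of $a_i(p)$ with a flag for $\bot$, and $z_i(p)$. It computes $a_{i+1}(p)=a_i(a_i(p))$ and
$$z_{i+1}(p)=\begin{cases}z_i(p)\vee\bigvee_{q:\,a_i(q)=p}z_i(q)&\text{for Up},\\[2pt] z_i(p)\vee z_i(a_i(p))&\text{for Down},\end{cases}$$
where $a_i(\bot)=\bot$ and $z_i(\bot)=0$.

This can be done as the messages pass. The portal compares the first field of each message with its stored $a_i(p)$, and on a match it copies the second field. It also compares the second field with its own identifier. This takes $O(1)$ tape operations per bit, one position counter and $O(1)$ flags. The tape has room for $\mathrm{id}(p)$, $a_i(p)$ and $a_{i+1}(p)$.

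By induction, $a_i(p)$ is the $2^i$-th ancestor of $p$ in the portal forest. For Up, $z_i(p)$ is the OR of $z_0$ over the descendants of $p$ at distance less than $2^i$, including $p$. For Down, the same holds with ancestors. Since $2^L>n$, the bit $z_L(p)$ is the required answer at $p$. This step takes $O(Lb)$ epochs.

**Step 5: the other nodes.** For Down, portals and roots of $F$ pass their answers down their pieces.

For Up, each portal replaces $x(p)$ by $z_L(p)$. Then, for $2b+1$ epochs, every node repeatedly ORs in the bits of its $F$-children. A node $v$ can obtain a 1 only if its subtree originally contained one. Conversely, any descendant of $v$ either lies in the piece of $v$ or is accounted for by a portal at most $2bk+1$ edges below $v$. So all answers are correct.

Each of the five steps takes $O(b^2)$ epochs. ∎

## 5. Computing the tree

**Lemma 10.** In $O(L^7)$ epochs the machine computes the parent pointers of a spanning tree $F$ rooted at $r$, even if the weights change arbitrarily. If the weights are fixed throughout, then $F$ is an MST determined by the weights, the ports and $B$.

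*Proof.* Start with singleton trees, called *fragments*. The *name* of a fragment is the identifier of its root. One fetch and one Down show a given bit of each fragment's name at all its nodes. An Up followed by a Down computes an OR within every fragment.

Perform $L$ phases of the following four steps. If only one fragment remains, a phase has no candidates and changes nothing.

**1. Find local outgoing edges.** Each node starts with $e(v)=\bot$. Show the names bit by bit. At each position, $v$ replaces $e(v)$ by a lightest edge among $e(v)$ and its edges to neighbors showing a different bit. Ties are broken by port.

An edge leaves the fragment exactly when its endpoints show different bits at some position. So $e(v)$ ends as an outgoing edge if $v$ has one, and as $\bot$ otherwise. With fixed weights, it is a lightest outgoing edge at $v$.

**2. Select one edge per fragment.** Nodes with $e(v)\ne\bot$ are candidates. Process the $cL$ bits of the weight of $e(v)$, most significant first, and then the bits of $\mathrm{id}(v)$. At each position, every candidate reads its bit once. If some candidate in the fragment read 0, those that read 1 withdraw.

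Some candidate always remains, and identifiers are distinct. So each fragment $X$ ends with exactly one candidate $v_X$. With fixed weights, $e(v_X)$ is a lightest edge leaving $X$. Call the fragment at its other end the *target* of $X$.

**3. Re-root.** Apply Up to the indicator of the nodes $v_X$. This marks the path from $v_X$ to the root of $X$. Every marked node other than $v_X$ now points to its unique marked child, and $v_X$ becomes the root.

**4. Merge.** Show the new names bit by bit, so that $v_X$ can compare its name lexicographically with its target's. Call $X$ *descending* if its name is the larger.

One Up tells $v_X$ whether $X$ is the target of a descending fragment. If so, and if $X$ is not itself descending, then $X$ *declines*. In every other fragment, $v_X$ makes $e(v_X)$ its parent edge.

On any cycle of the target relation, the fragment with the smallest name declines. Thus the new pointers form a rooted forest, with one tree for each declining fragment.

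Every declining fragment is the target of a descending one. Each fragment has only one target, and descending fragments do not decline. So at most half of the fragments decline. After $L$ phases one tree remains, and we re-root it at $r$ as in step 3. None of this argument depends on the weights.

Now suppose the weights are fixed. Add the edges of one phase one at a time, in increasing order of distance from a declining fragment along the target relation. When $e(v_X)$ is added, $X$ is still a whole component, and $e(v_X)$ is a lightest edge leaving it. By the cut property, the forest remains contained in some MST. The final tree is therefore an MST, and all choices were deterministic.

A phase uses $O(b)$ sweeps and fetches. The total is $O(Lb^3)=O(L^7)$ epochs. ∎

## 6. Installing the tree without loops

**Lemma 11.** Let $B$ and $T$ be spanning trees directed to $r$. Let $U$ be a set of nodes that contains $r$ and is closed under taking $B$-parents. If nodes in $U$ use their $B$-parents and all other nodes use their $T$-parents, the result is a spanning tree directed to $r$.

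*Proof.* From any node, the pointers follow $T$ until they reach $U$. This happens because $r\in U$. From there they follow $B$, staying inside $U$, until they reach $r$. ∎

A run first computes $F$ by Lemma 10. A pass up $B$ then tests whether $\mathrm{par}$ agrees with $F$ everywhere, and the root publishes the answer. If they agree, the output is left alone. Otherwise the run ends with three epochs.

1. Going down $B$, each node sets $\mathrm{par}$ to its $B$-parent, in a later step than that parent. The root sets $\mathrm{par}(r)=\bot$.
2. Nothing happens for one epoch.
3. Going up $B$, each node sets $\mathrm{par}$ to its $F$-parent, in a later step than all its $B$-children.

**Proof of Theorem 3.** By Lemma 5 and Section 3, a run is executed from beginning to end within $O(kL^9)$ rounds. After it, the output is a spanning tree by Lemma 10.

Consider any later installation in the actual asynchronous execution. An epoch has more than $D$ steps, by (1). So property 2 of Lemma 5 implies that all changes of the first epoch precede all changes of the third. It separates successive installations in the same way. It also preserves the order of changes along each edge of $B$.

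During the first epoch, the nodes that have changed their pointers, together with $r$, are closed under taking $B$-parents. Lemma 11 applies with $T$ the old output tree. During the third epoch, the nodes that have not yet changed, together with $r$, have the same property. Lemma 11 applies with $T=F$. This proves safety.

With fixed weights, every complete run computes the same MST. The first such run installs it, and later runs do not touch the output. This proves minimality. The time is $O(kL^9)=O((h+\sqrt n)\log^9 n)$.

The procedures are nested to constant depth, and each uses a constant number of ports, flags and integers of size $L^{O(1)}$. Each node holds at most one cell of the schedule tape and one cell of a portal tape. This gives the space bound. ∎

## 7. A fast BFS tree with small registers

For Theorem 1(d), we must build $B$ quickly without storing distances. The constant-space synchronous construction of [10] has a time bound exponential in $D$, so we give a different one.

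**Proposition 12.** Given an integer $\Lambda\ge\log n$, a synchronous rooted network can self-stabilize to a fixed BFS tree in $O(D\Lambda)$ rounds, using $O(\log\Delta+\log\Lambda+1)$ bits per node.

The root emits pulses of different levels. A pulse of level $\ell$ carries an $\ell$-bit hop counter and dies when the counter overflows. Lower levels have priority. We show that spurious pulses of low level soon die, and that a genuine pulse then erases all the others.

### The root's schedule

Put $A=\Lambda+2$ and $S=3\Lambda+9$. The root holds $g(r)=0$. Every other node repeatedly sets
$$g(v)=\min\{\Lambda,\ 1+\min_{u\sim v}g(u)\}$$
and points to its lowest-port neighbor of minimum $g$. After $O(\Lambda)$ rounds, the nodes with $g<\Lambda$ form a fixed tree with at least $\mu=\min(n,\Lambda)$ nodes. The root uses this tree as a $\mu$-bit tape.

The root divides time into *slots* of $S$ rounds and increments the tape once per slot. At the start of the next slot, it emits a pulse whose level is the number of carries. This is the largest $\ell\le\mu$ such that $2^\ell$ divides the new counter value.

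By Lemma 6, this schedule is correct from some slot start $T_0=O(\Lambda)$ onward. From then on, for $\ell\le j\le\mu$:

* level $j$ is emitted at least once in every $2^{j+1}$ slots;
* an emission of level $j$ comes at least $2^\ell$ slots after every earlier emission of level $\ell$.

### Pulses

A non-root node has a pointer $p(v)$, which is the output of this protocol. Each node is *inactive* or *active*. An active node has a level $\ell\le\Lambda$, an age $a\in\{0,\dots,A\}$, a flag *alive* or *dead*, and a carry bit.

An active node computes an $\ell$-bit number, least significant bit first. At age $a$ it stores only bits $a-1$ and $a-2$, taking nonexistent bits to be 0. It *calls* when it is alive and has age 1.

At an emission, the root becomes active with age 0 and number 0. It stays alive through age $A$ and then becomes inactive. In each round, a non-root node $v$ applies the first applicable rule.

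**R1 (recruitment).** Suppose some neighbor calls at a level lower than that of $v$, where an inactive node has level $\infty$. Then $p(v)$ becomes the caller of lowest level, with ties broken by port. Node $v$ becomes active and alive at that level, with age 0 and carry 1.

**R2 (aging).** An active node of age $A$ becomes inactive and keeps its pointer. An active node of level $\ell$ and age $a<A$ moves to age $a+1$, with these effects:

* if $a\le\Lambda$ and $p(v)$ is not alive with level $\ell$ and age $a+2$, then $v$ dies;
* if $a<\ell$, then $v$ adds its carry to bit $a$ of the number of $p(v)$, obtaining its own bit $a$ and a new carry;
* if $a=\ell$ and its carry is 1, then $v$ dies.

A dead node remains active and continues to age.

**Lemma 13.** If a non-root node is active at level $\ell$ at time $t\ge T_0$, then $t-t'<2^\ell S$, where $t'$ is either $T_0$ or the time of some level-$\ell$ emission in $[T_0,t)$.

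*Proof.* If the node was last recruited no later than $T_0$, then $t-T_0\le A$ and we are done.

Otherwise, trace its recruitments backward. We get a chain $v_0,\dots,v_q$ of non-root nodes, ending at the given node, in which $v_i$ recruits $v_{i+1}$ two rounds after its own recruitment. The recruiter of $v_0$ is the root or a node whose current activity was already under way at $T_0$. So $v_0$ is recruited by time $t'+2$, for some $t'$ as in the statement. A node may occur more than once in the chain, and we treat its occurrences separately.

Say that $v_i$ *fails at age* $a\in\{1,\dots,A\}$ if it first dies or is recruited anew exactly $a$ rounds after its recruitment. A node that fails at age 1 never calls. If $v_i$ fails at age $a\ge2$ and $i<q$, the first test in R2 makes $v_{i+1}$ fail at age at most $a-1$. Hence failure of $v_i$ implies $q-i\le A-1$.

So none of $v_0,\dots,v_{q-A}$ fails. Each of them computes an $\ell$-bit number without overflow, and each number after the first exceeds its predecessor by one. Therefore $q-A+1\le2^\ell$, and
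$$t-t'\le2(q+1)+A\le2^{\ell+1}+3\Lambda+6<2^\ell S.\qquad∎$$

**Proof of Proposition 12.** Let $\varepsilon$ be the eccentricity of $r$, and let $j$ be least with $2^j>\varepsilon$. Then $j\le\lceil\log n\rceil\le\mu$.

Let $t^*$ be the first level-$j$ emission at or after time $T_0+2^jS$. By the first property of the schedule, $t^*=O(D\Lambda)$. By the second property and Lemma 13, no non-root node has level at most $j$ at time $t^*$.

*Layer* $d$ consists of the nodes at distance $d$ from $r$. Its *offset* at time $t$ is $t-t^*-2d$. A layer is *swept* if its offset is nonnegative. We prove the following by induction on $t\ge t^*$.

1. All unswept nodes have level greater than $j$.
2. All nodes of a swept layer have the same pulse state, apart from their pointers. If they are active, their age is their offset modulo $S$.
3. A layer $d$ with offset in $[0,A]$ is alive at level $j$ and is computing the number $d$.
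4. In a swept layer $d\ge1$, every node points to its lowest-port neighbor in layer $d-1$.

These statements hold at $t^*$. For the inductive step, we first examine all calls.

An unswept caller has level greater than $j$. Any swept neighbor of it has offset 0 or 1, and hence level $j$. So unswept callers recruit only unswept nodes, at levels greater than $j$.

Suppose a swept layer $d$ calls. Then its offset is 1 modulo $S$, and all its nodes call at the same level. They cannot recruit each other. They cannot recruit layer $d-1$ either, since that layer has just recruited them and is still active at the same level, with age 3. There are two cases for layer $d+1$.

* If layer $d$ has offset exactly 1, it calls at level $j$. This overrides every level present in the unswept part. So all of layer $d+1$ is recruited from layer $d$, exactly when it becomes swept.
* Otherwise, layer $d+1$ has offset $S-1$ modulo $S$ and is inactive, because $S-1>A$. All its neighbors are swept, and only those in layer $d$ call. Again the whole layer is recruited from layer $d$.

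In both cases, R1 chooses the pointers described in statement 4. By statement 3, a layer with offset 1 always calls.

Finally, R2 acts identically throughout a swept layer, because all parents lie in the preceding layer and have the same state. In the first pulse every parent test succeeds, and no counter overflows because $d\le\varepsilon<2^j$. This completes the induction.

From time $t^*+2\varepsilon$ onward, the pointers form a fixed BFS tree. The space bound follows from the list of variables. ∎

## 8. Proof of Theorem 1

We run a self-stabilizing construction of a BFS tree $B$ alongside the algorithm of Theorem 3. That construction reads neither the weights nor the other layers. Once $B$ is fixed, Theorem 3 applies with $h\le D$. Weight changes do not disturb $B$, so recovery from them takes $O(R)$ rounds.

**Part (b).** Use the standard rule [18]: $d(r)=0$ and $d(v)=1+\min_{u\sim v}d(u)$. The parent is the lowest-port minimizer.

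By induction, after $i$ rounds we have $d(v)\ge\min\{i,\mathrm{dist}(r,v)\}$. After $i+1$ rounds we also have $d(v)\le\mathrm{dist}(r,v)$ for all nodes within distance $i$ of $r$. So $B$ is fixed after $O(D)$ rounds and uses $O(\log\Delta+\log D+1)$ bits.

**Part (c).** Datta, Devismes, Johnen and Larmore [9] give a deterministic asynchronous self-stabilizing algorithm for rooted networks. It uses $O(\log\Delta+1)$ bits and no global knowledge. After $O(Dn^2)$ rounds, each non-root node always has a pointer $TS(v)$ to a neighbor closer to $r$.

These pointers may keep changing. To obtain a fixed tree, repeatedly set $x(r)=0$ and $x(v)=x(TS(v))+1\bmod3$. After $O(D)$ further rounds, $x(v)$ is permanently the distance from $r$ modulo 3. Take as $B$-parent the lowest-port neighbor with value $x(v)-1\bmod 3$.

**Part (d).** Use Proposition 12.

**Part (a).** Build $B$ as in (b). With $O(\log n)$ bits, the control pass of Lemma 5 needs only $O(1)$ waves. It computes and broadcasts $n$ and $h$ exactly, and tests the single modulus $n+1$ in place of the primes. The machine is then available after $O(D)$ rounds.

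If $(h+\sqrt n)\log^9 n\le n$, proceed as before.

Otherwise we use the main theorem of [3]. It gives a deterministic self-stabilizing MST algorithm with $O(\log n)$ bits and $O(n)$ rounds, for networks with distinct $O(\log n)$-bit identifiers and distinct polynomially bounded weights. A run now has $O(n)$ steps, counted directly by the root, and does the following.

1. Number the nodes by a depth-first traversal of $B$. Make the weights distinct by appending the smaller and larger endpoint numbers.
2. Execute the algorithm of [3] from a fixed state for its $O(n)$ time bound, with its registers capped at their $O(\log n)$ size.
3. Flood from $r$ along its output edges for $n$ steps. Each node takes as $F$-parent the neighbor from which it is first reached, with ties broken by port.
4. Check over $B$ whether every node was reached. If not, set $F=B$.
5. Install $F$ as in Section 6, with epochs of $n>D$ steps.

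The tree $F$ is always a spanning tree. When the weights are fixed, it is the same MST in every run. So the proof in Section 6 applies and gives time $O(n)$. Since $h\le D\le2h$, the two cases together give $O(\min\{n,R\})$. ∎

## 9. Lower bounds

**Proof of Theorem 2.** Take an $n$-node tree of maximum degree $\Delta$, and a node $v$ of degree $\Delta$. Placing the root at each neighbor of $v$ in turn forces $\Delta$ different values of $\mathrm{par}(v)$. This gives $\Omega(\log\Delta)$.

For the second term, we apply to edge weights the counting idea that [7] applies to identifiers. Fix an $n$-cycle with its ports and root, and two edges $e,f$ with no common endpoint. Give every other edge weight 1.

Suppose that on all such instances, the registers have at most $s$ bits after stabilization. Let $Q$ be the set of register values with at most $s$ bits, and put $q=|Q|<2^{s+1}$.

For a given weight of $e$, each endpoint of $e$ has a transition function $Q^3\to Q\cup\{*\}$, where $*$ stands for any value outside $Q$. These functions do not depend on the weight of $f$. There are at most $(q+1)^{2q^3}$ pairs of such functions.

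If this number is less than $\lfloor n/2\rfloor$, then two even weights $a<a'\le n$ of $e$ give the same pair. Give $f$ weight $a+1$, and take a stabilized synchronous execution in which $e$ has weight $a$. It stays within $Q$ and always outputs the tree omitting $f$.

The same sequence of configurations is an execution when $e$ has weight $a'$. But then $e$ is the unique heaviest edge, so the output is never an MST. This contradicts self-stabilization.

Hence $(q+1)^{2q^3}\ge\lfloor n/2\rfloor$, which gives $s\ge(\tfrac13-o(1))\log\log n$. The larger of the two lower bounds is at least half their sum. ∎

**Time.** Peleg and Rubinovich [11] proved that MST construction with $O(\log n)$-bit messages needs $\tilde\Omega(\sqrt n)$ rounds on some graphs of diameter $O(\log n)$.

An algorithm with registers of fixed polylogarithmic size can be simulated in their model with polylogarithmic slowdown. Elect a root, compute $n$, start from a fixed state, and send each register to all neighbors in every simulated round. So their bound applies to the stabilization time.

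The cycle above, with $e$ and $f$ opposite, also gives $\Omega(D)$. The endpoints of $e$ cannot decide whether to use it before information about $f$ reaches them. Thus the time bounds in Theorem 1(a), (b) and (d) are worst-case optimal up to a polylogarithmic factor among algorithms with polylogarithmic registers.
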